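\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\bG}{\mathbf G}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\res}{{\rm res}}

\title{Spanning trees of large degree in subgraphs of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koml\'os, S\'ark\"ozy and Szemer\'edi proved that minimum degree $(1/2+o(1))n$ forces every spanning tree of maximum degree up to $cn/\log n$. We determine what becomes of this theorem inside the random graph $\bG(n,p)$. Fix $k$, let $n^{1/(k+1)}+1\le\Delta\le (cn/\log n)^{1/k}$, and let $np\ge C\Delta\log n$, which is necessary for the trees to be present at all. We show that the local resilience of $\bG(n,p)$ with respect to containing all spanning trees of maximum degree at most $\Delta$ has order $\min\{(np)^{k+1}/n,\,np\}$, and that it is $(1/2\pm\epsilon)np$ once $np\geq Cn^{1/k}$. Thus the theorem of Koml\'os, S\'ark\"ozy and Szemer\'edi transfers to random graphs at $np=\Theta(\max\{\Delta\log n,n^{1/k}\})$. For most $\Delta$ this lies polynomially above the density at which the trees appear.
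\end{abstract}
\maketitle

\section{Introduction}

Large minimum degree and randomness are the two best understood reasons for a graph to contain a given spanning tree. The first goes back to Dirac~\cite{Dir}, by whose theorem minimum degree $n/2$ forces a spanning path in an $n$-vertex graph. Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS95} showed that minimum degree $(1/2+\epsilon)n$ forces all spanning trees of bounded degree. In~\cite{KSS01} they allowed the maximum degree of the tree to be as large as $cn/\log n$, which is best possible.

For the binomial random graph $\bG(n,p)$, Krivelevich~\cite{Kri} proved that $np=C\Delta\log n$ suffices for any given spanning tree of maximum degree $\Delta\ge n^{\epsilon}$, and that this order is needed for some such trees. For bounded $\Delta$, Montgomery~\cite{Mon19} showed that $np=C\log n$ suffices for all trees simultaneously; see also Cohen Antonir, Lichev and Zhukovskii~\cite{CLZ}.

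There are two standard ways to combine these settings. In the model of Bohman, Frieze and Martin~\cite{BFM}, random edges are added to an arbitrary graph of linear minimum degree. Here trees of bounded degree were treated by Krivelevich, Kwan and Sudakov~\cite{KKS}, and trees of large degree by Joos and Kim~\cite{JK}. The latter found that for $n^{1/(k+1)}\le\Delta<\min\{n^{1/k},cn/\log n\}$ the required density is $np=\Theta(\max\{n^{1/(k+1)},\Delta^{k+1}/n\})$.

In the other model, whose systematic study was begun by Sudakov and Vu~\cite{SV}, the random graph comes first and an adversary then deletes edges subject to a degree condition. Lee and Sudakov~\cite{LS} transferred Dirac's theorem to this setting for $np\ge C\log n$. Balogh, Csaba and Samotij~\cite{BCS} did the same for almost spanning trees of bounded degree. For spanning trees of bounded degree, the sparse bandwidth theorem of Allen, B\"ottcher, Ehrenm\"uller and Taraz~\cite{ABET} applies when $p\ge C(\log n/n)^{1/3}$; see the survey~\cite{Bot}. We are not aware of a corresponding result for trees of large degree, that is, of a sparse version of~\cite{KSS01}.

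One might expect the minimum degree condition to work as soon as the trees are present in $\bG(n,p)$. We show that this is false, and we find the correct answer. For an $n$-vertex graph $\Gamma$, let the \emph{local resilience} $\res(\Gamma,\Delta)$ be the least maximum degree of a graph $H\sub\Gamma$ such that $\Gamma-H$ fails to contain some $n$-vertex tree of maximum degree at most $\Delta$. We write \emph{whp} for `with probability $1-o(1)$'.

\begin{theorem}\label{thm:main}
Given $k\in\N$ and $\epsilon>0$, let $M$ be sufficiently large. If
\[
n^{1/(k+1)}+1\le\Delta\le\Big(\frac{n}{M\log n}\Big)^{1/k}\quad\text{and}\quad np\ge M\Delta\log n,
\]
then whp $\Gamma=\bG(n,p)$ satisfies
\[
\frac1M\min\Big\{\frac{(np)^{k+1}}n,\,np\Big\}\le \res(\Gamma,\Delta)\le M\min\Big\{\frac{(np)^{k+1}}n,\,np\Big\}.
\]
If in addition $np\ge Mn^{1/k}$, then whp $\res(\Gamma,\Delta)=(1/2\pm\epsilon)np$.
\end{theorem}

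Some consequences are worth pointing out.
\begin{itemize}
\item The lower bound on $np$ cannot be relaxed by more than a constant factor, by~\cite{Kri}.
\item For $k\ge2$, the theorem of Koml\'os, S\'ark\"ozy and Szemer\'edi transfers to $\bG(n,p)$ at $np=\Theta(\max\{\Delta\log n,n^{1/k}\})$. For instance, all $\Delta$ between $n^{1/3}+1$ and $n^{1/2}/\log n$ require the same density $np=\Theta(\sqrt n)$.
\item For $\Delta\ge\sqrt n+1$ it does not transfer to any $p=o(1)$, as the resilience is only $\Theta(np^2)$.
\item As in~\cite{JK}, the exponent of $np$ has plateaus. There they lie below the threshold for containment in $\bG(n,p)$, and here they lie above it.
\end{itemize}

The plateaus are caused by the metric structure of the tree, and our second theorem makes this explicit. Balls are taken with respect to the graph distance.

\begin{theorem}\label{thm:tree}
Given $k\in\N$ and $\epsilon>0$, let $M$ be sufficiently large. If $(np)^k\ge Mn$, then whp every spanning subgraph $G$ of $\bG(n,p)$ with $\delta(G)\ge(1/2+\epsilon)np$ contains every $n$-vertex tree $T$ such that
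\begin{enumerate}[label={\rm(T\arabic*)}]
\item\label{T1} $\Delta(T)\le np/(M\log n)$, and
\item\label{T2} any $M\log n$ balls of radius $k$ in $T$ leave at least $\epsilon n$ vertices uncovered.
\end{enumerate}
\end{theorem}

Condition~\ref{T2} is close to necessary for every single tree. Indeed, if $n^\epsilon\le np$ and $(np)^{k-1}\le n^{1-\epsilon}$, then deleting an $\epsilon$-fraction of the edges at each vertex can destroy all spanning trees that are covered by $c\log n$ balls of radius $k$ (Proposition~\ref{prop:balls}). On the other hand, \ref{T2} holds for every tree with a pendant path on $2\epsilon n$ vertices. So for $np\ge n^\epsilon$, almost spanning trees need only~\ref{T1}.

Theorem~\ref{thm:main} omits the narrow ranges $(n/(M\log n))^{1/k}<\Delta<n^{1/k}+1$. For $k\geq 2$ the behaviour really changes there. If $\Delta\ge(Cn/\log n)^{1/k}$, then some tree of maximum degree $\Delta$ is covered by $c\log n$ balls of radius $k$, so the required $np$ has already risen to $n^{1/(k-1)-\epsilon}$. We do not determine the resilience precisely inside these ranges. We also keep $k$ fixed, so our bounds are not sharp for $\Delta=n^{o(1)}$.

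\section{Outline of the proof}

Let $d=np$, and suppose that $d^k\geq Mn$ and that $G\sub\Gamma=\bG(n,p)$ has minimum degree $(1/2+\epsilon)d$. Expansion shows that every vertex reaches more than half of $G$ in $k$ steps. But this leaves room for vertices at distance about $2k$, whereas $T$ may have radius $k+1$. The proof rests on the following facts.
\begin{itemize}
\item[($a$)] Almost every vertex $v$ is joined to \emph{every} other vertex by at least $cd^{k+1}/n$ paths of length $k+1$ in $G$ (Lemmas~\ref{lem:key} and~\ref{lem:few}).
\item[($b$)] A random greedy embedding of a tree on $\gamma n$ vertices uses only a small part of every neighbourhood (Lemma~\ref{lem:greedy}).
\item[($c$)] If every vertex is adjacent to the parents of $\Omega(d)$ leaves that are not yet embedded, then these leaves can absorb any small set of vertices (Lemma~\ref{lem:hall}).
\end{itemize}

For ($a$), we route the paths through thin layers. The set $B_u$ of vertices that reach $u$ in $k$ steps is then determined by a small fraction of the edges of $\Gamma$. This permits a union bound over all choices of the adversary, which shows that the neighbourhood of a typical vertex samples all $n$ sets $B_u$ correctly. The union bound is of the kind used for fingerprints in the container method~\cite{BMS,ST}, and the conclusion is in the spirit of the inheritance of sparse regularity~\cite{GKRS}.

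We embed a small subtree $T_0$ of $T$ as in ($b$). If $T$ has many leaves that are not concentrated in few balls, then ($a$) gives the hypothesis of ($c$). Otherwise $T$ has many bare paths, and we use Montgomery's absorbers~\cite{Mon14,Mon19}. In both cases the rest of $T$ can then be embedded with some room to spare. For this we use regular pairs, as in~\cite{BCS}, together with a variant of~($a$) that lets us enter any pair within $k+1$ steps.

Section~\ref{sec:prelim} contains tools and the sharpness examples, and Section~\ref{sec:lemmas} proves ($a$)--($c$). In Section~\ref{sec:prep} we select $T_0$, and in Section~\ref{sec:dist} we embed it. Section~\ref{sec:emb} completes the embedding, and Section~\ref{sec:bare} treats the bare paths.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Throughout, $\Gamma=\bG(n,p)$ has vertex set $V$, and $d:=np$. Logarithms are natural, and we ignore rounding where it plays no role. We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$ and of all constants to the right of $b$.

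For a graph $G$, let $N_G(X):=\bigcup_{x\in X}N_G(x)$ and $\deg_G(v,X):=|N_G(v)\cap X|$. For $S\sub V\times V$, let $e_G(S)$ count the pairs $(x,y)\in S$ with $xy\in E(G)$, and let $e_G(X,Y):=e_G(X\times Y)$. The length of a path is its number of edges. A path in a tree is \emph{bare} if all its vertices have degree two in the tree. In a rooted tree, $z^-$ is the parent of $z$.

Given $G\sub\Gamma$, a set $L\sub V$ is \emph{$\alpha$-rich for $X$} if $\deg_G(v,L)\ge(1/2+\alpha)p|L|$ for all $v\in X$. It is \emph{$\alpha$-rich} if this holds with $X=V$.

\subsection{Probabilistic tools}

We use Chernoff's inequality in the following form~\cite{JLR}. If $X$ is hypergeometric, or a sum of independent $[0,1]$-valued variables, and $\Exp X\le\mu$, then $\Pro[|X-\Exp X|\ge\lambda]\le2e^{-\lambda^2/(3\mu)}$ for $\lambda\le\mu$. For binomial $X$ we also have $\Pro[X\ge t]\le(e\Exp X/t)^t$.

\begin{lemma}\label{lem:mart}
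If $X_1,\dots,X_N\in[0,b]$ are adapted to a filtration $(\mathcal F_i)$, then with probability at least $1-e^{-t}$ we have $\sum X_i\le2\sum\Exp[X_i\mid\mathcal F_{i-1}]+bt$.
\end{lemma}
\begin{proof}
As $e^x\le1+2x$ on $[0,1]$, the variable $\exp(\sum(X_i-2\Exp[X_i\mid\mathcal F_{i-1}])/b)$ has expectation at most $1$. Apply Markov's inequality.
\end{proof}

The next lemma is the negative association of balls and bins.

\begin{lemma}[\cite{DR}]\label{lem:NA}
Finitely many balls are placed independently into bins, with arbitrary distributions. For each bin $x$, let $f_x\ge0$ be a non-increasing function of the set of balls in $x$. Then $\Exp\prod_xf_x\le\prod_x\Exp f_x$.
\end{lemma}

\begin{lemma}\label{lem:typical}
For each $k\in\N$ there is $K=K(k)$ such that, for every fixed $0<\delta\le1/10$ and $d\ge\log^2n$, whp the following hold for all $X,Y\sub V$.
\begin{enumerate}[label={\rm($\Gamma$\arabic*)}]
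\item\label{G1} Every vertex has degree $(1\pm\delta)d$.
\item\label{G2} $e_\Gamma(X,Y)\le2p|X||Y|+6(|X|+|Y|)\log n$.
\item\label{G3} For $j\in[k+2]$, any two vertices are joined by at most $K(d^j/n+\log^{j-1}n)$ paths of length $j$.
\item\label{G4} If $e_\Gamma(X,Y)\ge\delta d|X|$, then $|Y|\ge\frac{\delta^2}{400}\min\{d|X|,n\}$.
\item\label{G5} If $|X|\ge\delta^{-3}/p$, then $e_\Gamma(X,Y)\le p|X||Y|+\delta d|X|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Chernoff's inequality gives~\ref{G1}. It also shows that a fixed pair $X,Y$ violates~\ref{G5} with probability at most $2e^{-n/(6\delta)}=o(4^{-n})$. For~\ref{G2}, use Lemma~\ref{lem:mart} with $b=2$ and $t=3(|X|+|Y|)\log n$, and take a union bound.

We prove~\ref{G3} by induction on $j$, the case $j=1$ being trivial. Fix $x\neq y$ and expose $\Gamma-x$. We may assume that this graph has maximum degree at most $2d$ and satisfies the bound $b$ claimed for $j-1$. The number of $x$--$y$ paths of length $j$ is then a sum of independent variables in $[0,b]$ with total mean at most $p(2d)^{j-1}$. By Lemma~\ref{lem:mart} it is at most $2^jd^j/n+3b\log n$ with probability at least $1-n^{-3}$, which suffices.

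For~\ref{G4}, fix $X\neq\emptyset$ and a size $y\geq1$ below the claimed bound, and put $t:=\delta d|X|$, so that $y\le t/4$. A violating set $Y$ of size $y$ sends at least $t/2$ edges to $X$. The probability that one exists is at most
\[
\Big(\frac{en}y\Big)^{t/4}\Big(\frac{2ey}{\delta n}\Big)^{t/2}=\Big(\frac{4e^3y}{\delta^2n}\Big)^{t/4}\le4^{-t/4}.
\]
A union bound over $X$ and $y$ completes the proof.
\end{proof}

We call $\Gamma$ \emph{typical} if it satisfies \ref{G1}--\ref{G5} for the finitely many values of $\delta$ that occur in the argument at hand.

\begin{lemma}\label{lem:closure}
Suppose $1/n\ll\nu\ll\delta$, $d\geq\log^2n$ and $\Gamma$ is typical. For every $S\sub V$ with $|S|\le\nu n$ there is $B\sub V$ with $|B|\le|S|/\sqrt d$ such that $\deg_\Gamma(v,S\cup B)<\delta d$ for all $v\notin B$.
\end{lemma}
\begin{proof}
Start with $B=\emptyset$ and add violating vertices to $B$ one at a time. Then $e_\Gamma(B,S\cup B)\ge\delta d|B|$ throughout. At the first moment with $|B|>|S|/\sqrt d$ we would have $|S\cup B|\le\min\{2\sqrt d\,|B|,3\nu n\}$, contrary to~\ref{G4}.
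\end{proof}

\subsection{Results involving regularity, trees and matchings}

A pair $(X,Y)$ of disjoint vertex sets has \emph{density} $e_G(X,Y)/(|X||Y|)$. It is \emph{$(\epsilon,p)$-regular} if its density changes by at most $\epsilon p$ on passing to subsets of sizes at least $\epsilon|X|$ and $\epsilon|Y|$.

\begin{theorem}[Kohayakawa and R\"odl, see~\cite{Koh}]\label{thm:reg}
For each $\epsilon>0$ there are $\sigma>0$ and $r_0$ with the following property. Let $G$ be a graph on $N\geq r_0$ vertices in which any two disjoint sets of size at least $\sigma N$ have density at most $3p$. Then $V(G)$ has a partition $V_0,\dots,V_r$ with $1/\epsilon\le r\le r_0$, $|V_0|\le\epsilon N$ and $|V_1|=\dots=|V_r|$, such that all but $\epsilon r^2$ of the pairs $(V_i,V_j)$ with $1\le i<j$ are $(\epsilon,p)$-regular.
\end{theorem}

\begin{lemma}\label{lem:trees}
Let $T$ be an $n$-vertex tree and $m\in\N$.
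\begin{enumerate}[label={\rm(\roman*)}]
\item $T$ is a union of at most $n/m+1$ edge-disjoint subtrees, each with at most $2m$ edges, such that at most $n/m$ vertices lie in more than one of them.
\item One can delete at most $n/m$ vertices so that all components have at most $m$ vertices.
\item If $T$ has at most $\ell$ leaves, then it has at least $n/m-2\ell$ disjoint bare paths on $m$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Root $T$ and take a deepest vertex $v$ with at least $m$ proper descendants. For~(i), split off branches at $v$ with between $m$ and $2m$ edges in total, and repeat. For~(ii), delete $v$, discard its descendants, and repeat. Part~(iii) is due to Krivelevich~\cite{Kri}; in this form it is stated in~\cite{JK}.
\end{proof}

\begin{theorem}[Haxell~\cite{Hax}]\label{thm:hax}
Let $\mathcal H_i$, $i\in I$, be families of sets of size at most $m$. Suppose that for each non-empty $J\sub I$ and each set $S$ with $|S|\le2m|J|$, some member of $\bigcup_{i\in J}\mathcal H_i$ avoids $S$. Then one can choose one member from each $\mathcal H_i$ so that the chosen sets are pairwise disjoint.
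\end{theorem}

\begin{lemma}[Montgomery~\cite{Mon19}]\label{lem:template}
For every large $q$ there is a bipartite graph of maximum degree at most $100$ with classes $X$ and $Y\cup Y'$, where $|X|=3q$ and $|Y|=|Y'|=2q$, which has a perfect matching between $X$ and $Y\cup Y''$ for every $Y''\sub Y'$ of size $q$.
\end{lemma}

\subsection{Sharpness examples}

The first example gives the upper bound in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:radius}
Suppose $1/n\ll1/M\ll1/k$ and $d^{k+1}\ge n\log^kn$. Then whp there is $H\sub\Gamma$ with $\Delta(H)\le Md^{k+1}/n$ such that $\Gamma-H$ has no spanning tree of radius at most $k+1$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be typical. For each $v$, choose $u(v)\in V\sm\{v\}$ independently and uniformly. Let $H$ consist of the first edges of all paths of length at most $k+1$ from some $v$ to $u(v)$. In $\Gamma-H$, no vertex $v$ is within distance $k+1$ of $u(v)$.

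By~\ref{G3}, a vertex $x$ is the first vertex of at most $2(k+1)Kd^{k+1}/n$ of these paths. If $x$ is the second vertex of a path starting at $v$, then $v\in N_\Gamma(x)$ and $u(v)$ is within distance $k$ of $x$. The expected number of such $v$ is at most $4d(2d)^k/(n-1)$. Lemma~\ref{lem:mart} with $t=2\log n$ now gives the bound on $\Delta(H)$ for some choice of the vertices $u(v)$.
\end{proof}

The second example shows the need for~\ref{T2}. It combines the domination obstruction of~\cite{KSS01} with the fact, used for instance in~\cite{HLS}, that the adversary can isolate small sets from each other at little cost.

\begin{proposition}\label{prop:balls}
Suppose $k\ge2$, $1/n\ll c\ll\epsilon,1/k$, $d\ge n^\epsilon$ and $d^{k-1}\le n^{1-\epsilon}$. Then whp there is $H\sub\Gamma$ with $\Delta(H)\le\epsilon d$ such that no $c\log n$ balls of radius $k$ cover $\Gamma-H$. In particular, no spanning tree of $\Gamma-H$ is covered by that many balls of radius $k$.
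\end{proposition}
\begin{proof}
Let $\Gamma$ be typical, and put $m:=n^{\epsilon/4}$, $q:=\lceil4/\epsilon\rceil$ and $\sigma:=\epsilon/(10q)$. Choose $u_1,\dots,u_m\in V$ independently and uniformly, and let $B_i$ be the ball of radius $k-1$ around $u_i$. A given vertex lies in $B_i$ with probability at most $n^{-3\epsilon/4}$. So we can fix the $u_i$ such that every vertex lies in at most $q$ of the $B_i$.

Form $A_i$ by keeping each vertex of $V\sm B_i$ independently with probability $\sigma$. Whp every vertex has at most $4\sigma d$ neighbours in each $A_i$. A set of $s:=c\log n$ vertices avoids at least $m/2$ of the $B_i$, so it is contained in no $A_i$ with probability at most $\exp(-\sigma^sm/2)=o(n^{-s})$. Hence we may assume that every $s$-set lies in some $A_i$.

Let $H$ consist of all edges between $A_i$ and $B_i$, for $i\in[m]$. In $\Gamma-H$, every vertex of $A_i$ has distance more than $k$ from $u_i$, so no $s$ balls of radius $k$ cover $V$. By~\ref{G3}, a vertex outside $B_i$ has at most $K(d^k/n+\log^{k-1}n)$ neighbours in $B_i$. Thus $\Delta(H)\le4\sigma qd+mK(d^k/n+\log^{k-1}n)\le\epsilon d$.
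\end{proof}

\section{Path-counting and embedding lemmas}\label{sec:lemmas}

In this section $k$ is fixed, $d\ge n^{1/(k+1)}$, and $G$ denotes a spanning subgraph of $\Gamma$. All constants are small or large in terms of $k$ as required. We begin with what follows from expansion alone.

\begin{lemma}\label{lem:growth}
Suppose $1/n\ll1/M,c\ll\alpha,\beta,1/j$ and $\Gamma$ is typical. Let $Z\neq\emptyset$ and $L_1,\dots,L_j$ be disjoint sets, where each $L_i$ has size at least $\beta n$ and is $\alpha$-rich for $Z\cup L_1\cup\dots\cup L_j$. For $x_1\in L_1$, let $f(x_1)$ count the paths $x_1\dots x_jz$ in $G$ with $x_i\in L_i$ and $z\in Z$.
\begin{enumerate}[label={\rm(\roman*)}]
\item At least $c\min\{|Z|d^j,n\}$ vertices $x\in L_1$ have $f(x)>0$.
\item If $|Z|d^j\ge Mn$, then more than half of the vertices $x\in L_1$ have $f(x)\ge c|Z|d^j/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta:=\alpha\beta/10$ and $1/M,c\ll c_0\ll\delta,1/j$. Suppose that $L$ is one of the layers and is $\alpha$-rich for $X\neq\emptyset$. We define $X'\sub L$ as follows.

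If $|X|\ge\delta^{-3}/p$, let $X'$ consist of the vertices of $L$ with at least $\alpha p|X|/2$ neighbours in $X$. Then $e_G(X,X')\ge(1+\alpha)p|X||L|/2$, so $|X'|>|L|/2$ by~\ref{G5}. Otherwise let $X':=N_G(X)\cap L$ and apply~\ref{G4}. In both cases $|X'|\ge c_0\min\{d|X|,n\}$, and every vertex of $X'$ has at least $\max\{1,c_0p|X|\}$ neighbours in $X$. The product of these two bounds is at least $c_0^2d|X|$.

Start with $X_0:=Z$ and apply this step to $L_j,\dots,L_1$ in turn, obtaining $X_1,\dots,X_j$. By induction, $|X_i|\ge c_0^i\min\{|Z|d^i,n\}$, and each vertex of $X_i$ starts at least $c_0^{2i}|Z|d^i/|X_i|$ paths to $Z$ through the layers used so far. This gives~(i). In~(ii) we have $|X_{j-1}|\ge\delta^{-3}/p$, so $|X_j|>|L_1|/2$.
\end{proof}

The next lemma says that $\Gamma$ looks random even to tests which may inspect a small fraction of its edges.

\begin{lemma}\label{lem:sample}
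Suppose $1/n\ll\xi\ll\eta\leq 1$. Assign to each graph $H$ on $V$, without reference to $\Gamma$, a family $\mathcal S(H)$ of at most $e^{\xi nd}$ subsets of $V\times V$. Then whp $e_\Gamma(S)\le p|S|+\eta nd$ for all $H\sub\Gamma$ with $e(H)\le\xi nd$ and all $S\in\mathcal S(H)$.
\end{lemma}
\begin{proof}
Fix $H$ and $S$, and condition on $H\sub\Gamma$. The edges of $H$ contribute at most $2\xi nd$ to $e_\Gamma(S)$. By Chernoff's inequality, the other edges contribute more than $p|S|+\eta nd/2$ with probability at most $2e^{-\eta^2nd/24}$. Moreover,
\[
\sum_H\Pro[H\sub\Gamma]\le\sum_{m\le\xi nd}\frac{(nd)^m}{m!}\le(e/\xi)^{\xi nd}.
\]
So the failure probability is at most $2(e^2/\xi)^{\xi nd}e^{-\eta^2nd/24}=o(1)$.
\end{proof}

A \emph{$(\beta,\xi)$-chain} of length $j$ in $G$ is a sequence of disjoint $(\epsilon/2)$-rich sets $L_1,\dots,L_j$ with $|L_1|\ge\beta n/2$ and $\xi n/2\le|L_i|\le\xi n$ for $i\ge2$. Let $v$ lie outside the chain and let $u\ne v$. We say that $u$ is \emph{$c$-remote} from $v$ if $G$ has fewer than $cd^{j+1}/n$ paths $vx_1\dots x_ju$ with $x_i\in L_i$ for all $i\in[j]$.

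\begin{lemma}\label{lem:key}
Suppose $1/n\ll1/M,c\ll\xi\ll\eta,\beta,\epsilon,1/j$. Then whp the following hold for every $G\sub\Gamma$ and every $(\beta,\xi)$-chain of length $j$ in $G$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $d^j\ge Mn$, then at most $\eta n$ vertices outside the chain have a $c$-remote vertex.
\item If $d^{j+1}\ge Mn$, then at most $\eta n$ vertices outside the chain have more than $\eta n$ $c$-remote vertices outside the chain.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $1/M,c\ll c_1\ll\xi$. Given a graph $H$ and sets $L_1,\dots,L_j,Z$, let $B(Z)$ be the set of $x_1$ that start at least $c_1|Z|d^j/n$ paths $x_1\dots x_jz$ in $H$ with $x_i\in L_i\sm Z$ and $z\in Z$. Let $\mathcal S(H)$ consist of all sets
\begin{equation}\label{eq:S}
S=\{(v,x):v\in V_0,\ x\in L_1\sm B(Z_v)\},
\end{equation}
where $V_0,P,L_1,\dots,L_j\sub V$ are arbitrary with $|P|\le\xi d$, and each $Z_v$ is a singleton or a subset of $P$. There are at most $2^{(j+2)n}(n+2^{\xi d})^n\le e^{\xi nd}$ such sets. Assume that $\Gamma$ is typical and satisfies Lemma~\ref{lem:sample} with $2j\xi$ and $\epsilon\beta\eta/10$ in the roles of $\xi$ and $\eta$.

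Suppose that (i) or (ii) fails, and let $V_0$ be the set of more than $\eta n$ offending vertices. In~(i), note that $j\ge2$. Put $P:=\emptyset$ and let $Z_v$ consist of one vertex that is remote from $v$. In~(ii), let $P$ be a random set of size $\xi d$, and let $Z_v$ be the set of vertices of $P$ outside the chain that are remote from $v$. By Chernoff's inequality we can fix $P$ such that $|Z_v|\ge\eta\xi d/2$ for all $v\in V_0$. In both cases $|Z_v|d^j\ge\eta\xi Mn/2$.

Let $H$ consist of the edges of $G$ that meet $P\cup L_2\cup\dots\cup L_j$. Then $e(H)\le2j\xi nd$, and $H$ contains every path of $G$ of the form used to define $B(Z_v)$. The sets $L_i\sm Z_v$ are $(\epsilon/4)$-rich, so Lemma~\ref{lem:growth}(ii) gives $|B(Z_v)|\ge|L_1|/2$.

As all vertices of $Z_v$ are remote from $v$, we have $\deg_G(v,B(Z_v))\le(c/c_1)d\le\epsilon p|L_1|/4$. Since $L_1$ is $(\epsilon/2)$-rich, it follows that
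\[
\deg_\Gamma(v,L_1\sm B(Z_v))\ge(1/2+\epsilon/4)p|L_1|\ge p|L_1\sm B(Z_v)|+\epsilon\beta d/8.
\]
Summing over $v\in V_0$ shows that the set in~\eqref{eq:S} has $e_\Gamma(S)\ge p|S|+\epsilon\beta\eta nd/8$, a contradiction.
\end{proof}

At lower densities, the conclusion of Lemma~\ref{lem:key}(i) survives if the adversary deletes only a small multiple of the number of edges used in Proposition~\ref{prop:radius}.

\begin{lemma}\label{lem:few}
Suppose $1/n\ll1/M\ll c\ll1/M_0,\xi,\eta,\beta,\epsilon$, and let $d^k\le M_0n$ and $d^{k+1}\ge n\log^2n$. Then whp, for every $G\sub\Gamma$ with $\Delta(\Gamma-G)\le d^{k+1}/(Mn)$ and every $(\beta,\xi)$-chain of length $k$ in $G$, at most $\eta n$ vertices outside the chain have a $c$-remote vertex.
\end{lemma}
\begin{proof}
Let $c\ll c_1\ll1/M_0,\xi,\eta,\beta,\epsilon$. Put $\rho:=d^k/(Mn)\le M_0/M$ and $t:=c_1\eta d^{k+1}/24$, so that $\rho nd\le t/8$.

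A \emph{configuration} consists of disjoint sets $V_0,L_1,\dots,L_k$ with $|V_0|=\eta n/3$ and a map $u:V_0\to V\sm V_0$. Fix one and expose $\Gamma-V_0$. For $v\in V_0$, let $B_v$ be the set of $x_1$ that start a path $x_1\dots x_ku(v)$ in $\Gamma$ with $x_i\in L_i$. Suppose that $\Delta(\Gamma-V_0)\le2d$ and $|B_v|\ge c_1d^k$ for all $v\in V_0$. The edges between $V_0$ and $L_1$ are still unexposed, and the expected value of $\sum_v\deg_\Gamma(v,B_v)$ is at least $8t$. So with probability at least $1-2e^{-t/2}$,
\begin{equation}\label{eq:low}
\sum_{v\in V_0}\deg_\Gamma(v,B_v)\ge4t.
\end{equation}

For $H\sub\Gamma-V_0$ with $\Delta(H)\le\rho d$, let $B_v(H)$ be the set of those $x_1\in B_v$ for which every such path uses an edge of $H$. Counting walks from $u(v)$ gives $|B_v(H)|\le k2^k\rho d^k$. Hence
\begin{equation}\label{eq:up}
\sum_{v\in V_0}\deg_\Gamma(v,B_v(H))\le t
\end{equation}
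fails with probability at most $(8ek2^k\rho/c_1)^t\le\rho^{t/2}$. There are at most $(e/\rho)^{\rho nd}\le\rho^{-t/4}$ choices for $H$. There are at most $((k+2)n)^n$ configurations, and $t=\Omega(n\log^2n)$. So whp \eqref{eq:low} and~\eqref{eq:up} hold for all $H$ in every configuration that satisfies our supposition. Assume this, and that $\Gamma$ is typical.

Now suppose that $G$ and $L_1,\dots,L_k$ violate the lemma, and choose a remote vertex $u(v)$ for each offending $v$. The graph with edges $vu(v)$ is $3$-colourable, so some $\eta n/3$ offending vertices form a set $V_0$ with $u(V_0)\cap V_0=\emptyset$. Lemma~\ref{lem:growth}(i) gives $|B_v|\ge c_1d^k$. Apply~\eqref{eq:up} to the graph $H$ of deleted edges outside $V_0$. At least $3t-\rho nd\ge2t$ edges $vx$ of $G$ have $v\in V_0$ and $x\in B_v\sm B_v(H)$, and each extends to a path of $G$ from $v$ to $u(v)$ through the chain. But by remoteness there are fewer than $c\eta d^{k+1}/3<2t$ such paths.
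\end{proof}

We turn to embeddings. Let $D$ be a digraph whose arcs are oriented edges of $\Gamma$, where both orientations of an edge may occur. Let $Q$ be a rooted tree, with its vertices in a fixed order in which parents precede children. The \emph{random greedy embedding} $\phi$ starts from a given image of the root. It then maps each vertex $z$ in turn to a uniformly random unused out-neighbour of $\phi(z^-)$.

\begin{lemma}\label{lem:greedy}
Suppose $1/n\ll1/M\ll\gamma\ll\beta$ and $\Gamma$ is typical. Let $D$ have minimum out-degree at least $\beta d$, and let $|V(Q)|\le\gamma n$ and $\Delta(Q)\le d/(M\log n)$. Then with probability $1-o(1)$ the random greedy embedding is completed, and the following hold at all times.
\begin{enumerate}[label={\rm(U\arabic*)}]
\item\label{U1} Every vertex of $\Gamma$ has at most $\sqrt\gamma\,d$ used neighbours.
\item\label{U2} For every unused $u\in V$, at most $\sqrt\gamma\,d$ vertices $z\in V(Q)$ have $\phi(z^-)\in N_\Gamma(u)$.
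\end{enumerate}
\end{lemma}
\begin{proof}
Stop the process as soon as~\ref{U1} fails. Until then, each step has at least $\beta d/2$ choices.

Fix $u\in V$ and $j\geq1$. Let $c_j(z)$ be the number of descendants of $z$ at distance $j$. Let $\pi_j(z)$ be the number of paths of length $j$ in $\Gamma$ from $\phi(z)$ to $u$ on which only $\phi(z)$ is used at the moment when $z$ has just been embedded. Put $\pi_j(z):=0$ if $z$ is never embedded, and let $Y_j(u):=\sum_zc_j(z)\pi_j(z)$.

A path of unused vertices that starts at a neighbour of $\phi(z^-)$ extends to a path counted by $\pi_{j+1}(z^-)$. Hence the expectation of $\pi_j(z)$, given the past, is at most $2\pi_{j+1}(z^-)/(\beta d)$.

Let $j^*\le k+2$ be least with $d^{j^*}/n\ge\log^{j^*-1}n$. By~\ref{G3} we have $Y_{j^*}(u)\le2K\gamma d^{j^*}$. For $j<j^*$, each summand of $Y_j(u)$ is at most $2K\Delta(Q)^j\log^{j-1}n\le2Kd^j/(M\log n)$. So Lemma~\ref{lem:mart} with $t=3\log n$ shows that whp, for all $u$ and all $j<j^*$,
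\[
Y_j(u)\le\frac4{\beta d}Y_{j+1}(u)+\frac{8K}Md^j,
\]
where we have included the summand of the root. It follows that $Y_1(u)\le\gamma^{2/3}d$ for all $u$, which gives~\ref{U2}.

Finally, the conditional probabilities of choosing $u$ sum over all steps to at most $2Y_1(u)/(\beta d)$. By Lemma~\ref{lem:mart} again, whp every vertex has at most $8\gamma^{2/3}d/\beta+4\log n<\sqrt\gamma\,d$ used neighbours at the end. So the process was never stopped.
\end{proof}

The last lemma of this section turns well-placed parents of leaves into an absorber. For a function $\omega$ on $V$ we write $\omega(X):=\sum_{x\in X}\omega(x)$.

\begin{lemma}\label{lem:hall}
Suppose $1/n\ll\tau\ll\nu,\gamma\ll\epsilon$, $\Gamma$ is typical and $\delta(G)\ge(1/2+\epsilon)d$. Let $U\sub U'\sub V$ with $|V\sm U|\le2\gamma n$ and $\deg_G(v,U)\ge d/4$ for all $v\in V$. Let $\omega:V\to\N\cup\{0\}$ vanish on $U'$, and suppose that
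\[
\max\omega\le\frac{\tau d}{\log n},\qquad \ell:=\omega(V)\le\gamma n,\qquad \omega(N_G(u))\ge\nu d\ \text{ for all }u\in U'.
\]
Put $t:=\tau n$. Then there is $F\sub U$ of size $\ell-t$ with the following property. For every $Z\sub U'\sm F$ of size $t$, each vertex of $F\cup Z$ can be assigned to one of its neighbours in $G$ so that every $x\in V$ receives exactly $\omega(x)$ vertices.
\end{lemma}
\begin{proof}
Let $P$ be the support of $\omega$, and for $Y\sub U'$ write $N(Y):=N_G(Y)\cap P$. Summing~\ref{G2} over the sets $\{x\in N(Y):\omega(x)\ge i\}$, $i\geq 1$, gives
\[
\nu d|Y|\le2p\,\omega(N(Y))|Y|+6\omega(N(Y))\log n+6\tau d|Y|.
\]
Therefore
\begin{equation}\label{eq:wexp}
\omega(N(Y))\ge\min\Big\{\frac{\nu n}8,\frac{\nu d|Y|}{24\log n}\Big\}.
\end{equation}
In particular, $\omega(N(Y))\ge|Y|$ if $|Y|\le2t$, and $\omega(N(Y))\ge\nu n/8$ if $|Y|\ge t$.

Let $\sigma(Y):=\omega(N(Y))-|Y|$. Choose $F\sub U$ maximal subject to $\sigma(Y)\ge t$ for all $Y\sub F$ with $|Y|\ge t$. Then $t\le|F|\le\ell-t$. If $|F|=\ell-t$, we are done by Hall's theorem: a set $Y\sub F\cup Z$ either has size at most $2t$, or satisfies $\omega(N(Y))\ge|Y\cap F|+t\ge|Y|$. So suppose that $|F|<\ell-t$.

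Call $Y\sub F$ \emph{tight} if $|Y|\ge t$ and $\sigma(Y)=t$. For $u\in U\sm F$, maximality gives $Y\sub F$ with $|Y|+1\ge t$ and $\sigma(Y\cup\{u\})<t$. By~\eqref{eq:wexp} we have $|Y|\ge t$, so $Y$ is tight and $N(u)\sub N(Y)$. Let $Y_1,\dots,Y_r$ be the maximal tight sets and put $X_i:=N(Y_i)$. Then $r\geq1$, and
\begin{equation}\label{eq:tight}
\text{every $u\in U\sm F$ has $N(u)\sub X_i$ for some $i$.}
\end{equation}

For $i\ne j$, the set $Y_i\cup Y_j$ is not tight, so
\[
t<\sigma(Y_i\cup Y_j)=2t+|Y_i\cap Y_j|-\omega(X_i\cap X_j).
\]
As $N(Y_i\cap Y_j)\sub X_i\cap X_j$, this forces $|Y_i\cap Y_j|<t$, and hence $\omega(X_i\cap X_j)<2t$. Since $\omega(X_i)\ge\nu n/8$ for each $i$, it follows that $r\le16/\nu$, and that $X_i^*:=X_i\sm\bigcup_{j\ne i}X_j$ has weight at least $t$. Thus $|X_i^*|\ge(\log n)/p$. By~\ref{G5} and the minimum degree of $G$, the set $X_i^*$ has more than $n/2$ neighbours in $U\sm F$. By~\eqref{eq:tight} these neighbourhoods are disjoint for different $i$. So $r=1$.

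Now $X:=P\sm X_1$ has weight $\ell-t-|Y_1|>|F\sm Y_1|$. By~\eqref{eq:tight}, all its neighbours in $U$ lie in $F\sm Y_1$. But~\ref{G4} gives it at least $10^{-5}\min\{d|X|,n\}\ge\omega(X)$ neighbours in $U$, a contradiction.
\end{proof}

\section{Preparation}\label{sec:prep}

Both of our theorems follow from the next statement.

\begin{theorem}\label{thm:tech}
Suppose $1/n\ll1/M\ll1/M_0\ll\epsilon,1/k$, and let $d^{k-1}\le M_0n$ and $d^{k+1}\ge n\log^2n$. Then whp the following holds. If a spanning subgraph $G\sub\Gamma$ has $\delta(G)\ge(1/2+\epsilon)d$ and
\begin{equation}\label{eq:alt}
d^k\ge M_0n\qquad\text{or}\qquad\Delta(\Gamma-G)\le d^{k+1}/(Mn),
\end{equation}
then $G$ contains every $n$-vertex tree that satisfies \ref{T1} and~\ref{T2}.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tree}]
We may assume that $\epsilon\le1/10$. Choose $M_0$ and $M$ so that Theorem~\ref{thm:tech} holds for $\epsilon/2$ and all values up to $k$. If $d^k\ge M_0n$, apply it with the least $k'$ such that $d^{k'}\ge M_0n$. Since~\ref{T2} for $k$ implies~\ref{T2} for $k'$, this proves Theorem~\ref{thm:tree}.

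For Theorem~\ref{thm:main} we use the constant $4M$. A ball of radius $k$ in a tree of maximum degree $\Delta$ has at most $2\Delta^k\le n/(2M\log n)$ vertices, so \ref{T1} and~\ref{T2} hold. If $d^k\ge M_0n$, then the above and~\ref{G1} give $\res(\Gamma,\Delta)\ge(1/2-\epsilon)d$. Otherwise $d^{k+1}/(Mn)\le M_0d/M$, and the second alternative in~\eqref{eq:alt} gives $\res(\Gamma,\Delta)\ge d^{k+1}/(Mn)$.

Deleting the edges across a fixed bisection shows that whp $\res(\Gamma,\Delta)\le(1/2+\epsilon)d$. As $(\Delta-1)^{k+1}\ge n$, some $n$-vertex tree has maximum degree at most $\Delta$ and radius at most $k+1$. So Proposition~\ref{prop:radius} gives the remaining upper bound.
\end{proof}

The rest of the paper proves Theorem~\ref{thm:tech}. Choose constants with
\begin{multline*}
1/n\ll1/M\ll1/M_1\ll\zeta\ll c'\ll\xi'\ll\eta'\ll1/r_0\ll\epsilon'\ll\beta'\\
\ll\tau\ll\nu\ll c\ll1/M_0\ll\gamma\ll\xi\ll\eta\ll\beta,\mu\ll\epsilon,1/k.
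\end{multline*}
Put $\Delta:=d/(M\log n)$, $t:=\tau n$ and $m:=1000(k+2)^2$. Let $\kappa$ be least with $d^\kappa\ge M_1n$. Then $2\le\kappa\le k+1$, and
\begin{equation}\label{eq:small}
\Delta^{k-1}\le\frac{M_0n}{M\log n}\qquad\text{and}\qquad\Delta^{\kappa-1}\le\frac n{\log n}.
\end{equation}

We assume that $\Gamma$ is typical and satisfies Lemma~\ref{lem:key}(ii) with $j=\kappa-1$ and the constants $M_1,c',\xi',\eta',\beta'$. If $d^k\ge M_0n$, we assume that it satisfies Lemma~\ref{lem:key}(i) with $j=k$ and $M_0,c,\xi,\eta,\beta$, and otherwise that it satisfies Lemma~\ref{lem:few}. Fix $G$ and $T$ as in the theorem. By~\eqref{eq:alt},
\begin{equation}\label{eq:star}
\begin{minipage}{0.85\textwidth}\em
for every $(\beta,\xi)$-chain of length $k$ in $G$, at most $\eta n$ vertices outside the chain have a $c$-remote vertex.
\end{minipage}
\end{equation}

By Chernoff's inequality, a random choice yields the following pairwise disjoint $(3\epsilon/4)$-rich sets.
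\begin{itemize}
\item Sets $L_0,\dots,L_{2k+1}$, of size $\xi n$ for the indices $2,\dots,k$ and of size $\beta n$ otherwise.
\item Sets $R_0,\dots,R_{\kappa-1}$, of size $\beta'n$ for the indices $0,1$ and of size $\xi'n$ otherwise. Let $R$ be their union.
\item Sets $C^1_i,C^2_i$ of size $\beta n$ and $C^3_i$ of size $\nu n$, for $i\in[m]$.
\item A set $L^*$ of size $n/2$.
\end{itemize}
Apply Lemma~\ref{lem:key}(ii) to the chain $R_1,\dots,R_{\kappa-1}$, and then Lemma~\ref{lem:closure} to the exceptional vertices. We obtain a set $E$ of size at most $2\eta'n$. Call a vertex \emph{good} if it lies outside $E\cup R_1\cup\dots\cup R_{\kappa-1}$. Every good vertex $v$ has the following properties.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item\label{R1} At most $\eta'n$ vertices outside $R$ are $c'$-remote from $v$ with respect to $R_1,\dots,R_{\kappa-1}$.
\item\label{R2} $\deg_G(v,R_0\sm E)\ge\beta'd/4$.
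\end{enumerate}

Next we analyse $T$. As long as some ball of radius $k$ contains more than $n/(M_1\log n)$ vertices outside the balls selected so far, select it. At most $M_1\log n$ balls are selected. Call the vertices outside them \emph{light}. By~\ref{T2} there are at least $\epsilon n$ light vertices, and every ball of radius $k$ contains at most $n/(M_1\log n)$ of them.

By Lemma~\ref{lem:trees}(i), $T$ is a union of at most $4/\gamma$ edge-disjoint subtrees on at most $\gamma n$ vertices each, and at most $4/\gamma$ vertices lie in more than one. We choose one of these subtrees as $T_0$ and root $T$ at one of its vertices.

\medskip
\noindent{\bf CASE 1.} $T$ has at least $\mu n$ light leaves.

\noindent
Choose $T_0$ containing at least $\mu\gamma n/4$ of them. At most $n/(M_1\log n)$ of these have depth at most $k$. So $T_0$ contains a set $\Lambda$ of at least $\gamma^2n$ light leaves of $T$ whose depths exceed $k$ and are all congruent modulo $2k+2$.

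\medskip
\noindent{\bf CASE 2.} $T$ has fewer than $\mu n$ light leaves.

\noindent
If a leaf lies in a selected ball and is not its centre, then its neighbour lies in the concentric ball of radius $k-1$. So by~\eqref{eq:small}, at most $\mu n+3M_1\Delta^{k-1}\log n\le2\mu n$ vertices of $T$ are adjacent to a leaf. Deleting all leaves of $T$ gives a tree with at least $\epsilon n/2$ vertices and at most $2\mu n$ leaves. By Lemma~\ref{lem:trees}(iii) it has at least $4\mu n$ disjoint bare paths of length $m$, and at least $2\mu n$ of them are bare in $T$. Choose $T_0$ containing at least $\gamma^2n$ of these, and put $\Lambda:=\emptyset$.

\medskip
Let $\partial$ be the set of vertices of $T_0$ with a neighbour outside $T_0$. Then $|\partial|\le4/\gamma$ and $\partial\cap\Lambda=\emptyset$. We prove the following lemma in Section~\ref{sec:dist} for Case~1 and in Section~\ref{sec:bare} for Case~2.

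\begin{lemma}\label{lem:abs}
There are a set $A\sub V\sm R$ of size $|V(T_0)|-t$ and an injection $\phi:\partial\to A$ with good images such that, for every $Z\sub V\sm A$ of size $t$, the map $\phi$ extends to an embedding of $T_0$ into $G[A\cup Z]$.
\end{lemma}

\section{Distribution of the parents of leaves}\label{sec:dist}

Let $Q:=T_0-\Lambda$. Its \emph{levels} are the sets of vertices of equal depth. Give the vertices of $T_0$ \emph{types} in $\mathbb Z_{2k+2}$ so that the type increases by one from parent to child and all vertices of $\Lambda$ have type $k+1$. For $z$ of type $i\in\{0,\dots,k\}$, let $w(z)$ be the number of descendants of $z$ in $\Lambda$ at distance $k+1-i$. For other types put $w(z):=0$. A \emph{block} consists of $k+1$ consecutive, possibly empty, levels of types $0,\dots,k$.

Let $D$ be the digraph formed by the edges of $G$ from $L_i$ to $L_{i+1}$, with indices modulo $2k+2$. Map the root to a uniformly random vertex of $L_i$, where $i$ is its type. Then run the random greedy embedding $\phi$ of $Q$ into $D$ level by level, treating the vertices of each level in non-increasing order of $w$. Stop if~\ref{U1} or~\ref{U2} fails. By Lemma~\ref{lem:greedy}, whp this never happens.

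For a block $b$, let $L_i^b$ be the set of vertices of $L_i$ that are unused when the block begins. By~\ref{U1}, the sets $L_1^b,\dots,L_k^b$ form a $(\beta,\xi)$-chain. Call a vertex $z$ of type $0$ in $b$ \emph{well placed} if no vertex is $c$-remote from $\phi(z)$ with respect to this chain.

\begin{claim}\label{cl:marg}
With probability at least $1/2$, the process is completed, all vertices of $\phi(\partial)$ are good, and the well placed vertices have total weight at least $|\Lambda|/2$.
\end{claim}
\begin{proof}
Let $z$ have type $0$ and lie in block $b$. Let $B$ be the set of at most $\eta n$ vertices given by~\eqref{eq:star} for the chain of $b$. Suppose first that $z$ has an ancestor $z'$ at distance $k+2$. Then $z'$ has type $k$, so $B$ is determined once the level of $z'$ has been embedded. The remaining $k+2$ vertices of the path from $z'$ to $z$ are mapped into sets of size $\beta n$, so each has at least $\beta d/4$ choices. By~\ref{G3},
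\[
\Pro[\phi(z)\in B]\le\eta n\cdot\frac{2Kd^{k+2}}n\Big(\frac4{\beta d}\Big)^{k+2}\le\eta\beta^{-k-3}.
\]
If $z$ has depth $j\le k+1$, then $B$ is determined in advance. Since the root is uniform in a set of size $\beta n$, the probability is at most $(\eta/\beta)(8/\beta)^j\le\eta\beta^{-k-3}$ as well.

The vertices of type $0$ have total weight $|\Lambda|$. By Markov's inequality, with probability at least $4/5$ those that are embedded but not well placed have weight at most $|\Lambda|/2$. The same calculation with $\xi$ in place of $\beta$ shows that each vertex of $\partial$ is mapped into $E$ with probability at most $2\eta'\xi^{-k-3}$. A union bound over $\partial$ proves the claim.
\end{proof}

For the rest of this section, assume that Case~1 applies. Put $\omega(\phi(z)):=w(z)$ for $z$ of type $k$, and $\omega:=0$ elsewhere. Thus $\omega(x)$ is the number of leaves that remain to be attached to $x$.

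\begin{claim}\label{cl:dom}
There is an outcome as in Claim~\ref{cl:marg} in which every unused $u\in V$ has $\omega(N_G(u))\ge\nu d$.
\end{claim}
\begin{proof}
Fix $u\in V$ and a block $b$. For $0\le i\le k$ and $x\in L_i$, let $W_i(x)$ be the number of paths $xx_{i+1}\dots x_ku$ in $G$ with $x_l\in L_l^b$ for all $l$. Define
\[
f_i(x):=\frac{W_i(x)}{d^{k+1-i}}\qquad\text{and}\qquad Y_i^b:=\sum_zw(z)f_i(\phi(z)),
\]
where the sum is over the vertices of type $i$ in $b$. Let $\theta:=(M_1\log n)/(2K)$. If $z$ has type $i\ge1$, then $w(z)\le\min\{n/(M_1\log n),\Delta^{k+1-i}\}$, because the vertices of $\Lambda$ are light. So~\ref{G3} gives
\begin{equation}\label{eq:bounded}
w(z)f_i(x)\le1/\theta\qquad\text{for all }x\in L_i.
\end{equation}

Let $I_i^b$ indicate that the level of type $i$ in $b$ is completed without the process stopping. Fix $i\in[k]$ and condition on a history up to the start of this level with $I_{i-1}^b=1$. We show that for $0\le\theta'\le\theta$,
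\begin{equation}\label{eq:mgf}
\Exp\big[I_i^b\exp(-\theta'Y_i^b)\big]\le\exp(-\theta'Y_{i-1}^b/8).
\end{equation}

We can generate the level as follows. Each $z$ in it independently picks a uniform vertex $\psi(z)\in N_G(\phi(z^-))\cap L_i$. At its turn, $z$ is mapped to $\psi(z)$ if that vertex is unused, and to a uniformly random unused option otherwise. If $\psi(z)=x\in L_i^b$, then $x$ receives either $z$ or an earlier vertex of the level, whose weight is at least $w(z)$. Hence, if the level is completed,
\[
Y_i^b\ge\sum_{x\in L_i^b}X_x,\qquad\text{where }X_x:=f_i(x)\max\{w(z):\psi(z)=x\}
\]
and the maximum of the empty set is $0$.

Let $q_{zx}:=\Pro[\psi(z)=x]$. For $x\in N_G(\phi(z^-))\cap L_i$ we have $1/(2d)\le q_{zx}\le2/(\xi d)$. So~\ref{U2} gives $\sum_zq_{zx}\le1$ for $x\in L_i^b$. For each $s\geq 1$, the maximum above is therefore at least $s$ with probability at least $\frac12\sum_{z:w(z)\ge s}q_{zx}$. Summing over $s$ and $x$, and using that the weight of a vertex of type $i-1$ is the total weight of its children, we get
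\[
\sum_{x\in L_i^b}\Exp X_x\ge\frac1{4d}\sum_zw(z)\sum_{x\in N_G(\phi(z^-))\cap L_i^b}f_i(x)\ge\frac14Y_{i-1}^b.
\]
By~\eqref{eq:bounded} we have $\Exp e^{-\theta'X_x}\le1-\theta'\Exp X_x/2$. Now Lemma~\ref{lem:NA} yields~\eqref{eq:mgf}.

Applying~\eqref{eq:mgf} for $i=k,\dots,1$ shows that $I_k^b\exp(-\theta Y_k^b+8^{-k}\theta Y_0^b)$ has expectation at most $1$, conditional on the history up to the level of type $0$ in $b$. So the product of these variables over all blocks has expectation at most $1$. By Markov's inequality, with probability at least $1-n^{-2}$, either the process stops or
\begin{equation}\label{eq:final}
\frac{\omega(N_G(u))}d=\sum_bY_k^b\ge8^{-k}\sum_bY_0^b-\frac{4K}{M_1}.
\end{equation}
Take an outcome as in Claim~\ref{cl:marg} in which~\eqref{eq:final} holds for all $u$. If $u$ is unused, then each well placed $z$ has $f_0(\phi(z))\ge c/n$. Hence $\sum_bY_0^b\ge c\gamma^2/2$, and the claim follows.
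\end{proof}

Apply Lemma~\ref{lem:hall} with $U':=V\sm\phi(V(Q))$ and $U:=U'\sm R$. The degree condition on $U$ holds because $L^*\sub U$. We obtain a set $F$, and $A:=\phi(V(Q))\cup F$ satisfies Lemma~\ref{lem:abs} in Case~1.

\section{Construction of the embedding}\label{sec:emb}

Take $A$ and $\phi$ from Lemma~\ref{lem:abs}. It suffices to extend $\phi$ to $T-V(T_0)$ using vertices outside $A$, so that all edges outside $T_0$ are embedded into $G$. Indeed, exactly $t$ vertices of $V\sm A$ then remain unused, and Lemma~\ref{lem:abs} completes the copy of $T$.

\medskip
\noindent{\bf Regular pairs.}
Let $U:=V\sm(A\cup R\cup E)$, so that $|V\sm U|\le2\gamma n$ and all vertices of $U$ are good. By~\ref{G2} we may apply Theorem~\ref{thm:reg} to $G[U]$ with parameter $\epsilon'$, obtaining $V_0,\dots,V_r$. Join two of the clusters $V_1,\dots,V_r$ if they form an $(\epsilon',p)$-regular pair of density at least $\beta'p$.

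All but $2\sqrt{\epsilon'}r$ clusters lie in at most $\sqrt{\epsilon'}r$ irregular pairs. Let $V_i$ be such a cluster, and let $Y$ be the complement in $V$ of the union of the clusters that form a pair of density less than $\beta'p$ with $V_i$. Then $e_G(V_i,Y)\ge(1/2+\epsilon-\beta')d|V_i|$, so~\ref{G5} gives $|Y|\ge(1/2+\epsilon-2\beta')n$. Hence $V_i$ is joined to at least $(1/2+\epsilon/2)r$ clusters. By Dirac's theorem there is a matching of joined clusters that covers all but $3\sqrt{\epsilon'}n$ vertices of $U$. In particular, at most $t/2$ vertices of $V\sm A$ lie outside the matched clusters.

\medskip
\noindent{\bf Branches.}
By Lemma~\ref{lem:trees}(ii), we can add at most $2/\zeta$ vertices outside $T_0$ to $\partial$ to obtain a set $C$ such that all components of $T-V(T_0)-C$ have at most $\zeta n/2$ vertices. As long as some $y\in C\sm\partial$ has its nearest proper ancestor in $C$ at distance between $2$ and $\kappa-1$, add the vertices between the two to $C$. Each such step reduces the number of vertices of $C\sm\partial$ whose parent is not in $C$. So at the end $|C|\le3\kappa/\zeta$.

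A \emph{branch at $y\in C$} consists of a child $x\notin V(T_0)$ of $y$ and all descendants of $x$ whose nearest proper ancestor in $C$ is $y$. The branches partition $V(T)\sm V(T_0)$ and have fewer than $\zeta n$ vertices each. If $x\in C$, the branch is $\{x\}$. Otherwise, all vertices of $C$ in the branch are at distance at least $\kappa$ from $y$.

\medskip
\noindent{\bf Embedding algorithm.}
We embed the branches in order of the depth of $y$, and maintain the following.
\begin{enumerate}[label={\rm($\Phi$\arabic*)}]
\item\label{P1} The embedded vertices of $C$ have good images.
\item\label{P2} For $0\le i<\kappa$, at most $|C|\Delta^i$ vertices of $R_i$ are used.
\item\label{P3} In each matched pair, the numbers of unused vertices on the two sides differ by at most $\zeta n$.
\end{enumerate}
Consider a branch at $y$, and let $v:=\phi(y)$. If the branch is a single vertex of $C$, we map it to an unused neighbour of $v$ in $R_0\sm E$, which exists by~\ref{R2}. Only vertices of $C$ are mapped into $R_0$.

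Now consider any other branch. At least $t/2$ vertices in matched clusters are unused. So by~\ref{P3}, some matched pair has at least $t/(3r)$ unused vertices on each side. Let $X$ and $Y$ be these two sets of unused vertices. We will map the vertices at distance $\kappa,\kappa+2,\dots$ from $y$ into $X$, and those at distance $\kappa+1,\kappa+3,\dots$ into $Y$. Name the sets so that the larger of these two classes goes to the larger set. This preserves~\ref{P3}.

By regularity, $(X,Y)$ has density at least $\beta'p/2$. So there are non-empty $X'\sub X$ and $Y'\sub Y$ such that $G[X',Y']$ has minimum degree at least $\beta'\tau d/(12r_0)$. By~\ref{G4} we have $|X'|\ge2\eta'n$. Hence~\ref{R1} gives at least $\eta'c'd^\kappa$ paths $vx_1\dots x_\kappa$ in $G$ with $x_i\in R_i$ for $i<\kappa$ and $x_\kappa\in X'$. By \ref{G3}, \ref{P2} and~\eqref{eq:small}, the number of them that contain a used vertex other than $v$ is at most
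\[
\sum_{i=1}^{\kappa-1}|C|\Delta^i\cdot K\Big(\frac{d^i}n+\log^{i-1}n\Big)(2d)^{\kappa-i}=o(d^\kappa).
\]

Put $S_\kappa:=X'$. For $i=\kappa-1,\dots,1$, let $S_i$ be the set of unused vertices of $R_i$ with at least $c'^2d$ neighbours in $S_{i+1}$. We claim that $v$ has at least $c'^2d$ neighbours in $S_1$. Otherwise each of the remaining paths has a step into some $S_{i+1}$ from a vertex with fewer than $c'^2d$ neighbours there. There would then be at most $\kappa c'^2d(2d)^{\kappa-1}<\eta'c'd^\kappa/2$ of them, a contradiction.

The edges of $G$ directed along
\[
\{v\}\to S_1\to\dots\to S_{\kappa-1}\to X'\rightleftarrows Y'
\]
thus form a digraph of minimum out-degree at least $c'^2d$. By Lemma~\ref{lem:greedy}, with $\zeta$ and $c'^2$ in the roles of $\gamma$ and $\beta$, the branch embeds into it starting from $v$. Only vertices at distance $i$ from a vertex of $C$ are mapped into $R_i$, which gives~\ref{P2}. The vertices of $C$ in the branch are mapped into $U$, which gives~\ref{P1}. This completes the step, and so all branches can be embedded.

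\section{Trees with few light leaves}\label{sec:bare}

It remains to prove Lemma~\ref{lem:abs} in Case~2. The absorbers below follow Montgomery~\cite{Mon14,Mon19}. We build them with a connecting lemma, which we derive from Haxell's theorem in the manner of~\cite{FN}. Put $g:=2k+4$.

\begin{lemma}\label{lem:connect}
Suppose $1/n\ll\sigma\ll\lambda,\epsilon,1/k$, and let $C_1,\dots,C_m$ be disjoint $(3\epsilon/4)$-rich sets of size $\lambda n$. Let $(a_i,b_i)$, $i\in I$, be at most $\sigma n$ pairs of vertices outside these sets, with no vertex in more than $100$ pairs, and let $g\le m_i\le m$. Then $G$ has internally disjoint $a_i$--$b_i$ paths of lengths $m_i$ whose inner vertices lie in $C_1\cup\dots\cup C_m$. If $a_i=b_i$, the path is understood to be a cycle.
\end{lemma}
\begin{proof}
Let $\mathcal H_i$ be the family of interiors of suitable paths for the pair $i$. We check the condition of Theorem~\ref{thm:hax}. Let $\emptyset\neq J\sub I$ and $|S|\le2m|J|$. Lemma~\ref{lem:closure} with $\delta=\epsilon\lambda/4$ gives a set $B$ with $|B|<|J|/100$. So some $i\in J$ has $a_i,b_i\notin B$.

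The sets $C_j':=C_j\sm(S\cup B)$ have size at least $\lambda n/2$ and are $(\epsilon/2)$-rich for $V\sm B$. By Lemma~\ref{lem:growth}(ii), $a_i$ reaches more than half of $C'_{k+2}$ through $C_1',\dots,C'_{k+1}$. Likewise, $b_i$ reaches more than half of $C'_{k+2}$ through $C'_{m_i-1},\dots,C'_{k+3}$. A vertex reached from both sides gives a member of $\mathcal H_i$ that avoids $S$.
\end{proof}

Fix an embedding $\phi$ of $T_0$ as in Claim~\ref{cl:marg}. Let $F:=\bigcup_iC_i^3$ and $q:=|F|-(m-2)t$, so that $q\le|F|\le2q$. Take the graph of Lemma~\ref{lem:template}. Identify $Y$ with a subset of $L^*$, identify $|F|$ vertices of $Y'$ with $F$, and delete the rest of $Y'$. We call the result the \emph{template}.

Since $3q+t\le\gamma^2n$, we can select disjoint bare paths of $T$ of length $m$ inside $T_0$, one for each $x\in X$ and $t$ \emph{spare} ones. Remove their inner vertices from the embedding. None of these lies in $\partial$.

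For each edge $xv$ of the template, with $v\in Y\cup F$, we build a gadget. First use Lemma~\ref{lem:connect} with the sets $C_i^1$ to find, for all these edges at once, cycles of the form
\[
v\,a\,x_1\dots x_{k+1}\,b\,y_{k+1}\dots y_1\,v.
\]
We will add paths $P_i$ of length $g$ from $x_i$ to $y_i$, for $i\in[k+1]$. The gadget then contains the two $a$--$b$ paths
\[
a\,x_1P_1y_1\,y_2P_2x_2\,x_3\dots b\qquad\text{and}\qquad a\,v\,y_1P_1x_1\,x_2P_2y_2\,y_3\dots b.
\]
The first covers all of the gadget except $v$, and the second covers all of it.

Each $x\in X$ has between $1$ and $100$ gadgets. We link them in series between the images of the two ends of the bare path of $x$. All links have length $g$ except the last. Its length is chosen so that the whole path has length $m-1$ when the first route is taken in each gadget. By the choice of $m$, this length is at least $g$. One application of Lemma~\ref{lem:connect} with the sets $C_i^2$ provides all links and all paths $P_i$. Both applications involve $O_k(\nu n)$ pairs, and $\nu\ll\beta$.

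Let $A$ consist of the remaining image of $T_0$, the gadgets, the links and $Y\cup F$. Let $Z\sub V\sm A$ have size $t$, and assign its vertices bijectively to the spare paths. By Lemma~\ref{lem:connect} with the sets $C_i^3$, we can join each $z\in Z$ to the images of both ends of its spare path by paths of length $m/2$. This embeds the spare paths, covers $Z$, and leaves a set $F'$ of exactly $q$ vertices of $F$ unused.

The template has a perfect matching between $X$ and $Y\cup F'$. Take the second route in the gadgets of the matching edges and the first route in all others. Each $x\in X$ then receives a path of length $m$, and the resulting copy of $T_0$ has vertex set exactly $A\cup Z$. In particular, $|A|=|V(T_0)|-t$. This proves Lemma~\ref{lem:abs}, and with it Theorem~\ref{thm:tech}.\qed

\end{document}
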